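# Post-Quench Spin-Glass Order: Proof of the Overshoot and Undershoot, and an Overshoot in the Thermodynamic Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerics on up to 16 spins indicate that lowering the transverse field of a quantum Ising glass raises the stationary Edwards–Anderson order of cold eigenstates and lowers that of hot ones. We prove both effects in the long-range model where they were seen, at strong field and every even size $L\ge4$. At weak field we prove that every energy shell overshoots. We then show that an overshoot survives the thermodynamic limit, at fixed field and infinite time, in the Ising $p$-spin glass with large odd $p$. There a quench $h\to\lambda h$ recovers at least a fraction $2\lambda(1-\lambda)-o(1)$ of the missing order, for all but an exponentially small fraction of the eigenstates of a shell.

---

The long-time state of an isolated quantum glass is determined by eigenstates at finite energy density, whose spacings are exponentially small. Neither thermalization nor localization can usually be established for such states. Even the sign of the change in glassy order after a quench is therefore hard to predict.

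D'Auria and Silva [1] recently studied this change in the transverse-field Kotliar–Anderson–Stein (KAS) chain [2]. By exact diagonalization they found that reducing the field makes the Edwards–Anderson (EA) order overshoot its initial value in cold shells and undershoot it in hot shells. They described the overshoot by an isolated-resonance theory, offered as a finite-size effective description. Their evidence for the undershoot is numerical, and their size extrapolations use $L=10$–$13$.

Quenches of the spherical $p$-spin model have been treated by mean-field dynamical equations [3]. For the Ising $p$-spin glass, eigenstates confined to single valleys were predicted in Ref. [4], and such confinement was proved for perturbed error-correcting codes in Ref. [5]. The large-$p$ statics and the low-lying spectrum at $p=\infty$ are also known rigorously [6,7]. None of these works determines the sign of the effect found in Ref. [1].

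In this Letter we prove three results. The first two concern the KAS chain at arbitrary fixed size. They establish the cold–hot dichotomy at strong field and its absence at weak field. The third, our main result, establishes an overshoot in a frustrated glass when the infinite-time limit is followed by $L\to\infty$ at fixed field. It assumes neither thermalization nor localization.

We take $L$ spins with
$$H(h)=V-hX,\qquad X=\sum_i\sigma_i^x,$$
where $V$ is diagonal in the $\sigma^z$ basis. An eigenstate $\psi$ of $H(h)$ is evolved with $H(\lambda h)$, where $0<\lambda<1$. Its time average is the diagonal ensemble $\varrho_{\rm DE}=\sum_EP_E|\psi\rangle\langle\psi|P_E$, with $P_E$ the spectral projectors of $H(\lambda h)$. The EA order of a state is
$$q[\varrho]=\binom L2^{-1}\sum_{i<j}\big(\mathrm{Tr}\,\varrho\,O_{ij}\big)^2,\qquad O_{ij}=\sigma_i^z\sigma_j^z .$$
We write $q_I=q[\psi]$ and $q_{\rm DE}=q[\varrho_{\rm DE}]$. Averaging over an energy shell, and then over the samples in which it is nonempty, gives $Q_I$, $Q_{\rm DE}$ and $\Delta Q=Q_{\rm DE}-Q_I$.

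For the KAS chain, $V=\sum_{i<j}J_{ij}O_{ij}$ with $J_{ij}=\xi_{ij}/r_{ij}^\alpha$. Here $r_{ij}$ is the distance on the ring, the $\xi_{ij}$ are independent standard Gaussians, and $\alpha$ is arbitrary. Eigenstates are chosen with definite spin-flip parity. A shell is an open interval $I$ of $\epsilon=(E-E_{\min})/(E_{\max}-E_{\min})$ that meets $[0,1]$. Its endpoints must avoid a countable set depending on $L$ and $\alpha$, which includes the points $k/L$.

**Result 1 (weak field).** *For every $L\ge3$ and every shell, as $h\to0$,*
$$\Delta Q=4\pi\rho(0)\,h\,\mathcal H(\lambda)+o(h),\qquad \mathcal H(\lambda)=\frac{\lambda(1-\lambda)(5+3\lambda)}{2(1+\lambda)^2}.\tag{1}$$
*Here $\rho(0)$ is the shell-averaged density at zero of the classical single-flip energies, and $\rho(0)>0$.*

This formula was obtained for cold shells in Ref. [1], within the isolated-resonance approximation. Appendix A proves it and extends it to all shells. A hot shell therefore undershoots only when the field is large enough.

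**Result 2 (strong field).** *If $0$ is the only point $k/L$ in the shell, then*
$$\lim_{h\to\infty}Q_{\rm DE}/Q_I=\lambda^{-2}>1.\tag{2}$$
*If $L\ge4$ is even and $\tfrac12\in I$, there is a constant $c=c(L,\alpha,I)>0$ such that, as $h\to\infty$,*
$$\Delta Q\le-\frac ch\Big(\frac1\lambda-1\Big)+o(1/h).\tag{3}$$

At the same large field, the cold shell thus overshoots while the hot shell undershoots. The undershoot comes from the symmetry $\prod_i\sigma_i^z$, which emerges in the central band at $h=\infty$. Levels of opposite symmetry cross as the couplings vary, and a term of order $1/h$ mixes them. Lowering the field widens these resonances and reduces the order of the final eigenstates themselves. Appendix B gives the proof.

Both results keep $L$ fixed. To reach the thermodynamic limit we turn to the $p$-spin glass,
$$V=L^{-(p-1)/2}\sum_{i_1,\dots,i_p}\xi_{i_1\dots i_p}\,\sigma^z_{i_1}\cdots\sigma^z_{i_p},\qquad p\text{ odd},$$
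again with standard Gaussian couplings. Define
$$S(x)=-x\ln x-(1-x)\ln(1-x),\qquad \Sigma(b)=\ln2-\tfrac12b^2,\qquad b_*=\sqrt{2\ln2}.$$
For $0<b<b_*$, let $x_0<\frac12$ solve $S(x_0)=b^2/32$, so that $x_0<0.01$. Set
$$h_0(b)=\min\Big\{b,\ \frac{b}{4\sqrt{x_0}}\,e^{-25\Sigma(b)/x_0}\Big\}.$$

**Result 3 (thermodynamic limit).** *Fix $0<b<b_*$, $0<h<h_0(b)$ and $0<\lambda<1$. There is a sequence $\theta_p\to0$ such that the following holds for each large odd $p$, with probability tending to one as $L\to\infty$. All but a fraction exponentially small in $L$ of the eigenstates of $H(h)$ with $E\le-bL$ satisfy*
$$\Big|\frac{p^2b^2}{2h^2}(1-q_I)-1\Big|\le\theta_p,\qquad \frac{q_{\rm DE}-q_I}{1-q_I}\ge2\lambda(1-\lambda)-\theta_p.\tag{4}$$

*In particular,*
$$\liminf_{L\to\infty}\Delta Q\ \ge\ \big(1-o(1)\big)\,\frac{4\lambda(1-\lambda)h^2}{p^2b^2}>0,\tag{5}$$
*where $o(1)$ vanishes as $p\to\infty$.*

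These eigenstates are dominated by their upper edge, so the same holds for any shell of fixed width with that edge. For large $p$ the edge lies at $\epsilon\simeq(1-b/b_*)/2$, so every shell below the middle of the spectrum is covered. For $b$ near $b_*$ one has $h_0(b)=b$. In the coldest shells the allowed fields therefore approach the critical field $b_*$ of the quantum random energy model [8].

The mechanism uses only conservation laws. A typical eigenstate lies in one valley with bottom $s$, where almost every spin flip costs $\delta=2pb$. If a fraction $x$ of the spins is flipped, then
$$\langle V\rangle\simeq V(s)+\delta xL,\qquad q\ge1-8x .$$
The valley confines the state for all times. Stationarity of $\sum_i\sigma_i^y$ then forces $\langle X\rangle\simeq2h'L/\delta$ in any state of the valley that is stationary at field $h'$, whether thermal or not. Energy conservation after the quench gives
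$$x_I\simeq h^2/\delta^2,\qquad x_{\rm DE}\simeq\big[1-2\lambda(1-\lambda)\big]\,x_I .\tag{6}$$
The resulting gain agrees with the nonresonant second-order term of Ref. [1]. That expansion cannot be used here, because the quench injects extensive energy into an exponentially dense spectrum. The Supplemental Material gives a nonperturbative proof.

In conclusion, the overshoot and the undershoot of Ref. [1] both occur provably in the KAS chain, and the overshoot occurs in the thermodynamic limit of a frustrated glass. The scope of the proofs is limited in three ways. The undershoot is established only for even $L$ and on the strong-field side. Result 3 needs large $p$, and $h_0(b)$ is very small away from the coldest shells. Its proof also relies on extensive barriers and nearly uniform flip costs, so the thermodynamic limit of the KAS chain itself remains open.

---

# End Matter

## Appendix A: Derivation of the weak-field law

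Let $s^\gamma$ be the configuration $s$ with the spins in $\gamma$ flipped. In a parity sector, basis states are labelled by classes $\{s,-s\}$, and $V$ and all $O_{ij}$ are diagonal. The operator $X$ has entries $\pm1$ between classes related by one flip and vanishes otherwise.

The gap between two classes is the linear form
$$V(s^\gamma)-V(s)=-2\sum_{i\in\gamma,\,j\notin\gamma}J_{ij}s_is_j .$$
Its support fixes $\gamma$ up to complement, and its signs then fix the pair of classes. Different pairs therefore have linearly independent gaps. Put $r=h^{2/3}$ and distinguish three cases.

*Two gaps are below $r$.* This has probability $O(r^2)=o(h)$.

*No gap is below $r$.* Let $\Delta$ be the smallest gap. Eigenvectors at both fields are basis vectors up to $O(h/\Delta)$. Since the $O_{ij}$ are diagonal, $q_{\rm DE}-q_I=O(h^2/\Delta^2)$. As $\mathbb P(\Delta\le t)=O(t)$, this case contributes $O(h^2/r)=o(h)$.

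*Exactly one gap, written $2hz$, is below $r$.* This has probability $O(r)$. A rotation $1+O(h/r)$ decouples the two resonant classes from each other level. Its first-order part is off-diagonal in the blocks, so it changes populations and correlators by $O(h^2/r^2)$. This again contributes $o(h)$.

Up to a constant and $O(h^2/r)=o(h)$, the remaining block at field $h'$ is $hz\,\tau_z\mp h'\tau_x$ if the two classes are neighbors. Otherwise it is $hz\,\tau_z$. Its response is bounded by $C\min(1,z^{-2})$, and for non-neighbors it tends to zero at fixed $z\ne0$.

For neighbors, a fraction $2/L$ of the pairs is affected. With $\tan\theta_I=1/|z|$ and $\tan\theta_F=\lambda/|z|$, each squared correlator changes in the limit by the kernel of Ref. [1],
$$\mathcal K(z)=\cos^2(\theta_I-\theta_F)\cos^2\theta_F-\cos^2\theta_I=\frac{\lambda(1-\lambda)z^2(\lambda+\lambda^2+2z^2)}{(z^2+\lambda^2)^2(1+z^2)} .$$
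Its integral over $\mathbb R$ is $\pi\mathcal H(\lambda)$.

Shell membership converges to its classical value almost everywhere on each resonance hyperplane. This only requires the endpoints of $I$ to avoid the countably many atoms of the classical values of $\epsilon$. Dominated convergence now gives
$$\Delta Q=L\cdot\frac2L\cdot2h\rho(0)\cdot\pi\mathcal H(\lambda)+o(h),$$
which is Eq. (1).

To see that $\rho(0)>0$, consider the hyperplane on which flipping spin $k$ in $s$ costs nothing. With the origin removed it is connected, and the rescaled energy of $s$ is continuous on it. This energy is $0$ when spin $k$ is decoupled and all other couplings favor $s$. It is $1$ for the opposite couplings. Hence it lies in $I$ on a nonempty open subset. ∎

## Appendix B: Derivation of the strong-field laws

Put $g=1/h$. Samples with $|J|>g^{-1/2}$ have probability exponentially small in $1/g$ and are discarded. For the others, the spectrum consists of bands labelled by the eigenvalues $m$ of $X$. The bands lie near $\epsilon=k/L$, so a shell is a fixed union of bands.

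In the ground state, $\langle O_{ij}\rangle=-gJ_{ij}/2+O(g^2|J|^2)$. The quench transfers weight $O(g^2|J|^2)$ to excited states, so the dephased correlator is $-gJ_{ij}/(2\lambda)+O(g^2|J|^2)$. This proves Eq. (2).

### B.1 Reduction to eigenstate order

Let $P$ project on the eigenspace $X=m$. Analytic block diagonalization [9] represents the corresponding band by $-hm+K$, with
$$K=A+gB+O(g^2|J|^3),\qquad A=PVP,\qquad B=PV(X-m)^{-1}VP .$$
The inverse is taken off that eigenspace, and the expansion may be differentiated in $J$.

Fix a pair $(ij)$ and vary only $t=J_{ij}$. Primes denote derivatives in $t$, and $O=A'=PO_{ij}P$. Let $D_K$ be the pinching onto the eigenspaces of $K$. Norms and inner products are Hilbert–Schmidt.

For almost every $J$, multiplicities are locally constant in $t$. Then $O_{ij}$ compresses to a scalar on each eigenspace, and the Hellmann–Feynman theorem gives
$$R_g:=\sum_{n\in\text{band}}\langle n|O_{ij}|n\rangle^2=\|D_KK'\|^2,\qquad R_0:=\|D_AO\|^2 .$$
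By convexity, $q_{\rm DE}$ is at most the population-weighted order of the final eigenstates. The populations form a doubly stochastic matrix, and the weight transferred between bands is $O(g^2|J|^2)$. Thus, for a shell of $n_I$ states,
$$\Delta Q\le\frac1{n_I\binom L2}\sum_{\text{bands}}\sum_{i<j}\mathbb E\,(R_{g/\lambda}-R_g)+O(g^2).$$
Equation (3) follows once we show that
$$\mathbb E(R_g-R_0)=-c'g+o(g),\qquad 0\le c'<\infty,\tag{B1}$$
with $c'>0$ for one pair in the band $m=0$.

### B.2 Contribution of level crossings

Write $A=\sum_j\mu_j(t)P_j(t)$, with distinct real-analytic eigenvalue branches and analytic projectors [9]. Set
$$F=\sum_j\mu_j'P_j=D_AO,\qquad G=\sum_jP_j'P_j,\qquad u=D_KO,\qquad M=K-A .$$
Since $P_j'=[G,P_j]$, we have $O=F+[G,A]$.

We need two bounds, with constants depending only on $L$:
$$\int\|G\|\,dt\le C,\qquad \Lambda:=\max_{j\ne k}\frac{|\mu_j'-\mu_k'|}{|\mu_j-\mu_k|}\le\frac{C}{\mathrm{dist}(t,Z)} .\tag{B2}$$
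Here $Z$ is the set of complex zeros of the polynomial $\prod_{j<k}(\mu_j-\mu_k)^2$. Its cardinality is bounded in terms of $L$.

For the first bound, the entries of $P_j$ are bounded semialgebraic functions of bounded complexity. They have a bounded number of monotonicity intervals [10], and hence bounded variation.

For the second, $f=\mu_j-\mu_k$ is analytic and zero-free on the disc of radius $\mathrm{dist}(t,Z)$ about $t$. If it is nonconstant, it takes each value at most $\nu$ times, where $\nu$ is bounded because $f$ is algebraic of bounded degree. The image of $\ln f$ therefore contains no disc of radius $\pi(\nu+1)$. By Bloch's theorem [11] it contains a disc of radius $|f'/f|\,\mathrm{dist}(t,Z)/72$. This proves Eq. (B2).

Because $u$ commutes with $K$, we have $\langle u,F\rangle=\|u\|^2+\langle u,[G,M]\rangle$. Therefore
$$\|u\|^2-\|F\|^2=-\|u-F\|^2-2\langle u,[G,M]\rangle .$$
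Inserting $K'=O+gB'+O(g^2|J|^2)$ gives
$$R_g-R_0=-\|u-F\|^2+2g\langle u,B'-[G,B]\rangle+O\big(g^2(1+\|G\|)(1+|J|)^4\big).\tag{B3}$$

Next, $F=\phi(A)$ for a function $\phi$ with Lipschitz constant $\Lambda$. Hence $\|F-D_KF\|\le\|\phi(A)-\phi(K)\|\le\Lambda\|M\|$. Also $D_K[G,A]=-D_K[G,M]$. Together these give
$$\|u-F\|^2\le C\min\Big\{1,\ g^2(1+|J|)^4\big(\mathrm{dist}(t,Z)^{-2}+\|G\|^2\big)\Big\}.\tag{B4}$$

In particular $u\to F$ almost everywhere. By dominated convergence, the middle term of Eq. (B3) averages to $2g\,\mathbb E\langle F,B'-[G,B]\rangle+o(g)$. Under $J\to-J$, the matrices $F$ and $B$ are even, while $G$ and $B'$ are odd. This average therefore vanishes.

It remains to evaluate $g^{-1}\mathbb E\|u-F\|^2$. By Eqs. (B2) and (B4), the Gaussian integral over $t$ is bounded by a polynomial in the other couplings, uniformly in $g$. We may thus take the limit line by line. Only neighborhoods of real points $t_c\in Z$ contribute.

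Put $t=t_c+gy$, and let $O_c,B_c$ be the pinchings of $O,B$ by $A(t_c)$. Then $F\to O_c$. For almost every $y$, the matrix $O_c$ compresses to a scalar on each joint eigenspace of $A(t_c)$ and $yO_c+B_c$. Degenerate perturbation theory then shows that $u$ converges to the pinching $u_y$ of $O_c$ by these eigenspaces.

The integrand is bounded by $C\min(1,y^{-2})$. Each crossing thus contributes the Gaussian density at $t_c$ times
$$\int\|u_y-O_c\|^2\,dy .$$
This proves Eq. (B1). The integral is positive whenever $[O_c,B_c]\neq0$.

### B.3 Existence of an active crossing

Let $L\ge4$ be even, $m=0$ and $t=J_{12}$. Take
$$J_{23}=J_{24}=J_{56}=J_{78}=\dots=1,$$
with all other couplings zero. Call a site with $\sigma^x=-1$ occupied, so that $A$ hops $L/2$ particles.

At $t=0$ the lowest level of $A$ is exactly twofold degenerate. One state, $|\mathrm I\rangle$, has site 1 occupied, one antisymmetric particle on each dimer, and one particle on sites $(2,3,4)$ with amplitudes $(1/\sqrt2,-\frac12,-\frac12)$. The other is $|\mathrm{II}\rangle=\Pi|\mathrm I\rangle$, where $\Pi=\prod_i\sigma_i^z$.

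In this basis $O$ has zero diagonal entries and off-diagonal entries $\pm\frac12$. The operator $B$ conserves $\sigma_1^x$ and is diagonal. From $|\mathrm I\rangle$ the only virtual process fills sites $2,3,4$, with amplitude $-1$ and $X=-4$. The entries of $B$ are therefore $-\frac14$ and $+\frac14$, so $[O_c,B_c]\ne0$.

For all couplings, $A$ commutes with $\Pi$. The two levels above are simple within their $\Pi$ sectors and cross with different slopes. The crossing and the nonzero commutator therefore persist for an open set of the other couplings. Hence $c'>0$. ∎

---

# Supplemental Material: Proof of Result 3

We first send $L\to\infty$ at fixed $p$. The symbols $O(\cdot)$ and $o(\cdot)$ then refer to $p\to\infty$, with constants depending on $b,h,\lambda$. "Negligible" means exponentially small in $L$ at fixed $p$. All statements hold with probability tending to one as $L\to\infty$. Throughout, $h'\in\{h,\lambda h\}$.

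Given a reference configuration, let $n_i$ indicate that spin $i$ differs from it, and let $N=\sum_in_i$. Every state obeys
$$|\langle\sigma_i^x\rangle|\le2\sqrt{\langle n_i\rangle},\qquad|\langle X\rangle|\le2\sqrt{L\langle N\rangle}.\tag{S1}$$

## S1. Geometry of the classical landscape

With $x=|\gamma|/L$, the covariance of $V(s)$ and $V(s^\gamma)$ is $L(1-2x)^p$. We may therefore write
$$V(s^\gamma)=(1-2x)^pV(s)+W_s(\gamma),\tag{S2}$$
where the field $W_s$ is independent of $V(s)$. Define
$$w_i(s)=W_s(\{i\}),\qquad W^{(1)}=\sum_{i\in\gamma}w_i,\qquad W^{(2)}=W_s-W^{(1)} .$$

We have $\mathrm{Var}\,w_i\le4p$, and for $i\ne j$
$$\mathrm{Cov}(w_i,w_j)=L\big[(1-4/L)^p-(1-2/L)^{2p}\big]\le0 .$$
For $i\in\gamma$ and $x\le\frac12$,
$$\mathrm{Cov}(W_s(\gamma),w_i)=2p(1-2x)^{p-1}+2p(1-2x)^p+O_p(1/L).$$
This is at least $4p(1-2px)-O_p(1/L)$. The variances of $W_s$, $W^{(1)}$ and $W^{(2)}$ are thus at most $L\min(1,4px)$, $4pxL$ and $16p^2x^2L+O_p(1)$, respectively.

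Define the *roughness* $\kappa(s)$ as the least $\kappa\ge p^{-2}$ such that, for all $\gamma$, each of the three variables is bounded by $\sqrt{2L(S(x)+\kappa)}$ standard deviations. For $W^{(2)}$ we require this only when $x\le\frac12$. Then
$$\begin{aligned}|W_s|&\le L\sqrt{2\min(1,4px)\,(S(x)+\kappa)},\\ |W^{(1)}|&\le L\sqrt{8px\,(S(x)+\kappa)},\\ |W^{(2)}|&\le6pxL\sqrt{S(x)+\kappa}+O_p(\sqrt L).\end{aligned}\tag{S3}$$

*Counting configurations.* A union bound gives $\mathbb P(\kappa(s)>\kappa)\le6(L+1)e^{-\kappa L}$, and $\kappa(s)$ is independent of $V(s)$. Markov's inequality on a finite grid of mesh $p^{-2}$ yields, for all $a,\kappa\ge0$,
$$\#\{s:V(s)\le-aL,\ \kappa(s)\ge\kappa\}\le e^{L[\Sigma(a)-\kappa+Cp^{-2}]}.\tag{S4}$$
In particular $|V|\le2L$.

Conversely, it is known [12] (see also Ref. [6]) that $L^{-1}\ln\sum_se^{-\beta V(s)}\to\ln2+\beta^2/2$ for $0\le\beta<\beta_p$, where $\beta_p\to b_*$. By Legendre transformation, for $0<a<\beta_p$,
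$$L^{-1}\ln\#\{s:V(s)\le-aL\}\to\Sigma(a).\tag{S5}$$

*Flip costs.* The covariance matrix of the $w_i$ has equal nonpositive off-diagonal entries and is positive semidefinite, so its norm is at most $5p$. Since $\mathbb P(\chi_L^2>5L)\le e^{-1.19L}$,
$$\sum_iw_i(s)^2\le25pL\qquad\text{for all }s.\tag{S6}$$

*Clusters.* This step follows Ref. [6]. Let $a=(b-h)/2$ and $\mathcal D=\{V<-aL\}$. Consider the graph of hypercube edges that touch $\mathcal D$. We claim that its components have diameter at most $r_pL$, with $r_p\to0$.

Fix a small $r$ with $S(2r)<a^2/8$, and an integer $k>8\ln2/a^2$. A component of diameter above $rL$ contains $k$ points of $\mathcal D$ within distance $2rL$ of one vertex, at mutual distances at least $rL/2k$. For large $p$, the sum of their energies has variance at most $2kL$. The probability of such a component is then at most $2^Le^{kS(2r)L}e^{-ka^2L/4}$, which tends to zero.

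By Eq. (S1), the hopping along these edges has norm at most $2\sqrt{r_p}L$. The remaining hopping acts only outside $\mathcal D$ and has norm at most $L$. This gives the operator inequality
$$H(h')\ge\min\{V,\,-(b+h)L/2\}-2h\sqrt{r_p}\,L.\tag{S7}$$

Choose $\eta\to0$ so slowly that $\eta\ge1/\ln p$ and $\sqrt{r_p}+S(r_p)=o(\eta^2)$. Call $s$ *deep* if $V(s)\le-(b-\eta^2)L$. A *center* is a deep local minimum of $V$ with $V(s)\ge-(b+\eta)L$ and $\kappa(s)\le\eta$.

## S2. Confinement at infinite time

We adapt the barrier-and-detuning method of Ref. [5]. Since $h<h_0(b)$, we can fix $b'<b$ and $\Sigma'$ such that
$$b'>\max\{0.8b,\ (b+h)/2\},\qquad\Sigma(b')<\Sigma',\qquad5\Sigma'<\tau:=\frac{x_0}5\ln\frac b{4h\sqrt{x_0}} .$$
By Eqs. (S4) and (S7) and the min–max principle, $H(h')$ and each of its compressions have at most $e^{\Sigma'L}$ eigenvalues below $-b'L+1$.

### S2.1 Decay under the barrier

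Fix a center $s$ and a normalized eigenvector $\varphi$ of $H(h')$ with energy $E$. Let $\varphi_d$ be the norm of its part at distance $d=xL$ from $s$. Hopping between the spheres $d$ and $d+1$ has norm $\sqrt{(d+1)(L-d)}$. The eigenvalue equation therefore gives
$$\Big(\min_{|\gamma|=d}V(s^\gamma)-E\Big)\varphi_d\le2h\sqrt{L(d+1)}\,\max(\varphi_{d-1},\varphi_{d+1}).\tag{S8}$$
By Eqs. (S2) and (S3), for $x\le\frac12$,
$$V(s^\gamma)/L\ge-(b+\eta)(1-2x)^p-\sqrt{2(S(x)+\eta)}.\tag{S9}$$

Suppose $E\le-b'L$ and $p^{-1/2}\le x\le x_0$. Then the bracket in Eq. (S8) is at least $bL/2$, so
$$\varphi_d\le(4h\sqrt{x_0}/b)\max(\varphi_{d-1},\varphi_{d+1}),$$
with a prefactor below $0.4$. Iterating gives $\varphi_d\le Ce^{-\tau L}$ for $0.3x_0\le x\le0.7x_0$.

### S2.2 Absence of resonances across the barrier

Let $H^{\rm in}$ and $H^{\rm out}$ be the compressions of $H(h')$ to $x\le0.4x_0$ and to $x\ge0.6x_0$. Increase $V(s)$ at fixed $W_s$. By Eq. (S2), the ordered eigenvalues of $H^{\rm in}$ grow at a rate of at least $(1-0.8x_0)^p$. Those of $H^{\rm out}$ grow at a rate of at most $(1-1.2x_0)^p$. Here we use that $p$ is odd.

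Put $\varepsilon=e^{-4\Sigma'L}$. A given inner and a given outer eigenvalue are within $\varepsilon$ of each other only for $V(s)$ in an interval of length $O_p(\varepsilon)$. Below $-b'L$, the density of $V(s)$ is at most $2^{-L}e^{\Sigma(b')L}$. We sum over all $s$ and over the lowest $e^{\Sigma'L}$ eigenvalues on each side. The total probability tends to zero, so no such coincidence occurs at any center.

The inner and outer parts of $\varphi$ solve their eigenvalue equations up to an error $CLe^{-\tau L}$. If both had norm above $2CLe^{-\tau L}/\varepsilon$, both compressions would have an eigenvalue within $\varepsilon/2$ of $E$. This has been excluded. Since $\tau>5\Sigma'$, every eigenvector with $E\le-b'L$ satisfies one of two alternatives:

- Its norm outside the inner ball is at most $e^{-\Sigma'L}$. We then say that it *belongs to* $s$.
- Its norm inside the inner ball is at most $e^{-\Sigma'L}$.

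Suppose that $\varphi$ belongs to $s$ and $E\le-(b-o(1))L$. For $\omega_1/p\le x\le p^{-1/2}$, Eq. (S9) bounds the bracket in Eq. (S8) from below by $[b(1-e^{-2\omega_1})-o(1)]L$. The hopping coefficient there is $o(L)$. If $\omega_1\to0$ slowly enough, the ratio in Eq. (S8) is at most $\frac12$ throughout $\omega_1/p\le x\le x_0$. Hence $\varphi$ has negligible weight outside a ball $x=o(1/p)$.

### S2.3 Confinement of the diagonal ensemble

Let $\psi$ be an eigenstate of $H(h)$ that belongs to $s$ and has $E\le-bL$. At negligible cost, truncate it to a ball of radius $\ell=o(L/p)$, with $\ell$ proportional to $L$.

On the ball of radius $2\ell$, Eqs. (S1)–(S3) show that $H(\lambda h)+bL$ has norm at most $\vartheta L$, with $\vartheta=o(1)$. Its $\ell$-th power applied to the truncated state therefore has norm at most $(\vartheta L)^\ell$. By Markov's inequality, final energies with $|E+bL|>2\vartheta L$ carry negligible weight.

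At most $e^{\Sigma'L}$ final energies remain. If the normalized vector $P_E\psi$ does not belong to $s$, then $\|P_E\psi\|\le2e^{-\Sigma'L}$. The total weight of such vectors is negligible. All the others are confined by Sec. S2.2.

We conclude that there is a sequence $\omega\to0$, which we take with $\omega\ge\sqrt\eta$, such that
$$\psi\text{ and }\varrho_{\rm DE}\text{ have negligible weight outside }x\le\omega/p .\tag{S10}$$
On this ball $V=-(b+o(1))L$.

## S3. Valleys of typical eigenstates

Set
$$\delta=2pb,\qquad x_*=h^2/\delta^2,\qquad a_0=b-h^2/\delta,\qquad\zeta(s)=-V(s)/L-a_0 .$$
We show that almost all eigenstates with $E\le-bL$ belong to a center with
$$|\zeta(s)|+\kappa(s)=o(1/p).\tag{S11}$$

Around any configuration obeying Eq. (S11), the landscape is linear. For $x\le\omega/p$,
$$V(s^\gamma)=V(s)+\delta|\gamma|+o(p|\gamma|+L/p).\tag{S12}$$
To check this, use the first bound in Eq. (S3). The term $\sqrt{px\kappa}$ is $o(px+1/p)$. The term $\sqrt{pxS(x)}$ is $o(px)$ for $x\ge p^{-4}$ and $o(1/p)$ otherwise.

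### S3.1 Lower bound on the number of states

Let $\chi\to0$ slowly. By Eqs. (S4) and (S5), there are $e^{L[\Sigma(a_0)-o(1/p)]}$ configurations with
$$\chi/p\le\zeta\le\chi/p+Cp^{-2},\qquad\kappa\le Cp^{-2}.$$
Select a subfamily with mutual distances above $5x_*L$. This loses at most a factor $e^{LS(5x_*)}=e^{o(L/p)}$.

Around each selected $s$, take the product state with positive amplitudes and flip probability $x_*$, truncated to $x\le2x_*$. By Eq. (S12), its energy is
$$V(s)-h^2L/\delta+o(L/p).$$
This is at most $-bL$ if $\chi$ decays slowly enough. The supports are disjoint and nonadjacent, so the min–max principle gives
$$\#\{E\le-bL\}\ge e^{L[\Sigma(a_0)-o(1/p)]}.\tag{S13}$$
The upper bound from Eqs. (S4) and (S7) then shows that these states are dominated by their upper edge.

### S3.2 States that belong to no center

Starting from a deep configuration, descend by single flips to a local minimum. The path stays in one cluster, so the minimum lies within distance $r_pL$. Call the starting configuration *exceptional* if this minimum is not a center. By Eq. (S4), there are at most $e^{L[\Sigma(b)-c\eta]}$ exceptional configurations.

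By Eq. (S7) and $|V|\le2L$, an eigenstate with $E\le-bL$ has weight at least $\eta^2/3$ on deep configurations. If it belongs to no center, its total weight on the inner balls is negligible, since there are at most $e^{\Sigma'L}$ centers. It therefore has weight at least $\eta^2/4$ on exceptional configurations.

By Bessel's inequality, there are at most $4\eta^{-2}e^{L[\Sigma(b)-c\eta]}$ such eigenstates. This is a negligible fraction of Eq. (S13).

### S3.3 States in atypical valleys

Fix a center $s$. Its flip costs are
$$D_i=V(s^{\{i\}})-V(s)=\delta+w_i+O(\omega p),$$
and they are nonnegative because $s$ is a local minimum. On the ball (S10), the bound on $W^{(2)}$ gives
$$V(s^\gamma)-V(s)=\sum_{i\in\gamma}D_i+O(\omega p|\gamma|)+O_p(\sqrt L).$$

Call a site *soft* if $w_i<-\omega^{1/4}p$, and let $y$ be the fraction of soft sites. The bound on $W^{(1)}$ gives $\sqrt\omega\,py\le8(S(y)+\kappa)$. If $S(y)>\kappa\ge p^{-2}$, then $S(y)\le Cy\ln p$, which contradicts $\sqrt\omega\,p\gg\ln p$. Hence
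$$y\le16\kappa/(\sqrt\omega\,p).$$

Let $\psi$ belong to $s$ with $E\le-bL$, and let $x'L$ be its mean number of flipped sites that are not soft. The soft sites lower the energy by at most $(C\omega p+h)yL=o(\kappa)L$. Applying Eq. (S1) to the other sites, we obtain
$$\zeta\ge(1-o(1))\,\delta x'-2h\sqrt{x'}+h^2/\delta-o(\kappa).$$
With $\mu=|\zeta|+\kappa+1/p$, this implies
$$\zeta\ge-o(\mu),\qquad\langle N\rangle/L\le x'+y\le\bar x:=C\mu/(\sqrt\omega\,p).$$

Consider the uniform mixture of all such eigenstates belonging to $s$. Its entropy is the logarithm of their number. By subadditivity, this is at most $LS(\bar x)$, and $S(\bar x)\le C\bar x\ln p=o(\mu)$.

Now group the centers by $(\zeta,\kappa)$ on a grid of mesh $p^{-2}$. Use Eq. (S4) and $\Sigma(a_0+\zeta)\le\Sigma(a_0)-a_0\zeta$. The logarithm of the number of eigenstates in one cell, divided by $L$, is at most
$$\Sigma(a_0)-a_0\zeta-\kappa+o(\mu)\le\Sigma(a_0)-c(|\zeta|+\kappa)+o(1/p).$$
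The number of cells does not depend on $L$. Comparison with Eq. (S13) proves Eq. (S11) for all but a negligible fraction of the eigenstates.

## S4. Stationary balance and the overshoot

Let $\psi$ belong to a center obeying Eq. (S11), and choose the gauge $s=(+,\dots,+)$. The state $\psi$ is stationary at field $h$, and $\varrho_{\rm DE}$ is stationary at field $\lambda h$. For either state write $x=\langle N\rangle/L$, with values $x_I$ and $x_{\rm DE}$. Equations (S10) and (S12) give
$$\langle V\rangle=V(s)+\delta xL+o(px+1/p)L.\tag{S14}$$

We first bound $x$. For $\psi$, the energy is at most $V(s)+O(L/p)$. Together with Eqs. (S1) and (S14), this forces $x_I=O(p^{-2})$. The quench adds the energy $(1-\lambda)h\langle X\rangle_\psi=O(L/p)$. The same argument then gives $x_{\rm DE}=O(p^{-2})$.

Let $\Delta_i$ be the diagonal operator giving the cost of changing $n_i$ from $0$ to $1$ with the other spins fixed. Then
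$$\mathrm i[H(h'),\sigma_i^y]=-\Delta_i\sigma_i^x+2h'\sigma_i^z .$$
Stationarity therefore implies
$$\sum_i\langle\Delta_i\sigma_i^x\rangle=2h'(1-2x)L .$$

On a configuration $u$ of the ball with $n_i=0$, we have $\Delta_i-\delta=w_i(u)+o(p)$. The Cauchy–Schwarz inequality and Eq. (S6) give
$$\Big|\sum_i\langle(\Delta_i-\delta)\sigma_i^x\rangle\Big|\le2\Big\langle\sum_i(\Delta_i-\delta)^2(1-n_i)\Big\rangle^{1/2}\langle N\rangle^{1/2}=o(p\sqrt x)L .$$
Since $x=O(p^{-2})$, it follows that
$$\langle X\rangle=2h'L/\delta+o(L/p).\tag{S15}$$

For $\psi$, Eqs. (S11), (S14) and (S15), together with $E\le-bL$, give $x_I\le(1+o(1))x_*$. Equations (S1) and (S15) give the reverse inequality. Conservation of $H(\lambda h)$ reads
$$\langle V\rangle_{\rm DE}-\langle V\rangle_\psi=\lambda h\big(\langle X\rangle_{\rm DE}-\langle X\rangle_\psi\big).$$
Inserting Eqs. (S14) and (S15), we find
$$x_I=(1+o(1))\,x_*,\qquad x_{\rm DE}=\big[1-2\lambda(1-\lambda)+o(1)\big]x_*,\tag{S16}$$
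which is Eq. (6).

It remains to convert flip densities into EA order. Put $y_{ij}=\langle n_i+n_j-2n_in_j\rangle$, and let a bar denote an average over pairs or sites. Then
$$q=1-4\overline{y_{ij}}+4\overline{y_{ij}^2},\qquad\overline{y_{ij}}\le2x .$$
Hence $q_{\rm DE}\ge1-8x_{\rm DE}$.

For $\psi$ we also need the matching upper bound. By Eq. (S10),
$$\overline{\langle n_in_j\rangle}\le\langle N^2\rangle/L^2=o(x_*),$$
so $\overline{y_{ij}}=(2+o(1))x_*$. Let $\nu_i=\langle n_i\rangle$. Equations (S1) and (S15) give $\overline{\sqrt{\nu_i}}\ge(1-o(1))\sqrt{x_*}$. Combined with Eq. (S16), this yields
$$\overline{(\sqrt{\nu_i}-\sqrt{x_*})^2}=o(x_*).$$
Treating $\nu_i\le4x_*$ and $\nu_i>4x_*$ separately, we have
$$\nu_i^2\le16x_*^2+4(\sqrt{\nu_i}-\sqrt{x_*})^2 .$$
Therefore $\overline{y_{ij}^2}\le4\overline{\nu_i^2}=o(x_*)$, and
$$1-q_I=(1+o(1))\,8x_*,\qquad q_{\rm DE}-q_I\ge\big[2\lambda(1-\lambda)-o(1)\big]\,8x_* .$$
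Since $8x_*=2h^2/(p^2b^2)$, this is Eq. (4). As $0\le q\le1$, the excluded eigenstates and samples do not affect the limiting average, and Eq. (5) follows. ∎
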